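# A dimension-free Hiai–Petz theorem and relative entropy recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Umegaki relative entropy $D$ and the measured (Donald) relative entropy $D_M$ satisfy $D_M\le D\le D_M+\log(1+D_M)+1$ in every dimension and on every von Neumann algebra. The largest gap $D-D_M$ compatible with $D_M\le x$ is $\log x+3-2\log 2\pi+o(1)$ as $x\to\infty$, and $\frac12x\log\frac1x+O(x)$ as $x\to0$. We deduce that the conditional mutual information $I$ controls recovery in Umegaki relative entropy independently of dimension, with optimal modulus asymptotic to $\frac12I\log\frac1I$. We also reverse Carlen and Lieb's refinement of the Golden–Thompson inequality.

## 1. Introduction

Let $\rho,\sigma$ be normal states on a von Neumann algebra $\mathcal M$, and let $D(\rho\|\sigma)$ be their Araki–Umegaki relative entropy. For density matrices this is $\operatorname{Tr}\rho(\log\rho-\log\sigma)$. Logarithms are natural.

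The measured relative entropy $D_M(\rho\|\sigma)$, which goes back to Donald [1], is the supremum over finite measurements of the classical relative entropy of the outcome distributions. Equivalently [2, 3],
$$D_M(\rho\|\sigma)=\sup_Q\{\rho(\log Q)-\sigma(Q)+1\},\tag{1}$$
where $Q\in\mathcal M$ is positive and invertible. This holds on any $\mathcal M$. For "$\ge$", approximate $Q$ in norm by operators with finite spectrum. For "$\le$", take a measurement $\{E_i\}$ and apply the operator Jensen inequality to $Q=\sum z_iE_i$.

### Previous results

Data processing gives $D_M\le D$. Carlen and Lieb [3] proved a family of logarithmic trace inequalities bounding $D$ from below, and showed that in several cases the best such bound is exactly $D_M$. We ask how much can be lost in this bound.

Hiai and Petz [4] proved that $\frac1nD_M(\rho^{\otimes n}\|\sigma^{\otimes n})\to D(\rho\|\sigma)$. The standard quantitative form is the pinching bound
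$$D(\rho\|\sigma)\le D_M(\rho\|\sigma)+\log|\operatorname{spec}\sigma|;$$
see [4, 5], and [6] for a recent use. Grouping eigenvalues as in [7] replaces the error by a double logarithm of the condition number of $\sigma$, plus a constant. For permutation-invariant states on $(\mathbb C^d)^{\otimes n}$ the error is $O(d^2\log n)$ [5, 8].

All these bounds depend on the dimension or on the spectrum of $\sigma$. Frenkel's formula [9] expresses $D$ through measurements without any such dependence, but it integrates over a continuum of different measurements. To my knowledge, no bound on $D$ by a function of $D_M$ alone was known.

The distinction matters for recoverability. Li and Winter [10] asked whether the loss of relative entropy under a channel bounds the relative entropy between the original state and a recovered state. Fawzi and Renner [11] proved a version with fidelity. The version with $D_M$ was proved in [8] for conditional mutual information. Sutter, Berta and Tomamichel [12] proved it for all channels with a universal recovery map, and Yang [13] recently gave an exact formula for the slack in their inequality. The version with $D$ is false, by a numerical counterexample of Fawzi and Fawzi [14].

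### New results

Put
$$g(x)=(1+x)\log(1+x)-x\log x,$$
so that $g(0)=0$ and $g(x)\le\log(1+x)+1$.

**Theorem 1.** For any two normal states on a von Neumann algebra,
$$D_M\le D\le D_M+g(D_M),\tag{2}$$
and
$$D\le\tfrac12D_M\log\frac1{D_M}+3D_M\qquad\text{if }D_M\le1.\tag{3}$$
More generally, for all $p>1$ and $0<\delta\le1$,
$$D\le\lambda D_M+c,\qquad\lambda=p+\tfrac12\Big(\log\frac1\delta+1-\delta\Big),\qquad c=\log\Big(1+\frac{\delta}{p^2-1}\Big).\tag{4}$$
For density matrices with $\sigma>0$, these bounds remain true when $D_M$ is replaced by the classical relative entropy obtained by measuring the single observable
$$F=\int_0^\infty(\sigma+t)^{-1}\rho\,(\sigma+t)^{-1}\,dt .$$

The operator $F$ is the one in Carlen and Lieb's inequality $\operatorname{Tr}\rho\log F\le D(\rho\|\sigma)$ [3, Theorem 1.3].

By (2), $D$ is finite exactly when $D_M$ is. Moreover, $D_M/D\to1$ along every sequence of pairs whose relative entropies are finite and tend to infinity. Thus the Hiai–Petz theorem needs no tensor structure, symmetry or dimension bound. In its original setting we get
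$$0\le nD(\rho\|\sigma)-D_M(\rho^{\otimes n}\|\sigma^{\otimes n})\le\log\big(1+nD(\rho\|\sigma)\big)+1 .$$

**Theorem 2 (sharp asymptotics).** Let $G(x)$ be the supremum of $D-D_M$ over pairs of density matrices, of any size, with $D_M\le x$. Then
$$G(x)=\log x+3-2\log2\pi+o(1)\qquad(x\to\infty),\tag{5}$$
$$G(x)=\tfrac12x\log\frac1x+O(x)\qquad(x\to0).\tag{6}$$

The next two theorems are finite-dimensional. Let $\mathcal N$ be a channel and let $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$. Put
$$\Delta=D(\rho\|\sigma)-D(\mathcal N\rho\|\mathcal N\sigma).$$
The universal recovery map of [15] is
$$\mathcal R_{\sigma,\mathcal N}(Y)=\int_{\mathbb R}\frac{\pi/2}{1+\cosh\pi t}\;\sigma^{\frac{1+it}2}\,\mathcal N^*\Big((\mathcal N\sigma)^{-\frac{1+it}2}\,Y\,(\mathcal N\sigma)^{-\frac{1-it}2}\Big)\,\sigma^{\frac{1-it}2}\,dt .$$

**Theorem 3 (recovery in relative entropy).**

(a) We have
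$$D(\rho\|\mathcal R_{\sigma,\mathcal N}\mathcal N\rho)\le\Delta+g(\Delta).$$
If $\Delta\le1$, the left side is also at most $\frac12\Delta\log\frac1\Delta+3\Delta$.

(b) Let $\Omega(x)$ be the supremum of
$$\min_{\mathcal R_{B\to BC}}D\big(\rho_{ABC}\,\|\,\mathcal R_{B\to BC}(\rho_{AB})\big)$$
over all states with $I(A:C|B)_\rho\le x$, where the minimum is over all channels. Then $\Omega(x)\le x+g(x)$, and
$$\lim_{x\to0}\frac{\Omega(x)}{x\log(1/x)}=\frac12 .$$
Three qubits suffice for the lower bound.

So the inequality asked for in [10] fails even after multiplication by any constant, but it holds with a logarithmic correction.

Finally, for a density matrix $\sigma>0$ and Hermitian $H$, put
$$\Gamma(H,\sigma)=\inf_{K\ge H}\operatorname{Tr}\sigma e^K .$$
Carlen and Lieb's refined Golden–Thompson inequality [3, Theorem 3.10] can be written as
$$\operatorname{Tr}e^{H+\log\sigma}\le\Gamma(H,\sigma)\le\operatorname{Tr}\sigma e^H .$$

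**Theorem 4 (reverse inequality).** For every $p>1$,
$$\Gamma(H,\sigma)^p\le\frac{p^2}{p^2-1}\operatorname{Tr}e^{pH+\log\sigma}.$$
The best dimension-independent constant $C_p$ in this inequality satisfies
$$C_p\sim\frac{e^2}{4\pi^2(p-1)}\qquad(p\downarrow1).$$

## 2. Reduction to a scalar inequality

We turn each trial function in Kosaki's formula for $D$ into a trial operator in (1).

Call a piecewise norm-continuous bounded function $X:(0,\infty)\to\mathcal M$ *admissible* if $\|X_w\|=O(w)$ at $0$ and $\|1-X_w\|=O(1/w)$ at $\infty$. Define
$$J(X)=\int_0^\infty\Big[\frac1{1+w}-(1-X_w)^*(1-X_w)\Big]\frac{dw}w,\qquad A(X)=\int_0^\infty X_wX_w^*\,\frac{dw}{w^2}.$$

Kosaki's formula [16], [17, Theorem 5.11] states that $D(\rho\|\sigma)$ is the supremum of
$$\log n-\int_{1/n}^\infty\Big[\rho\big((1-X_w)^*(1-X_w)\big)+\frac1w\sigma(X_wX_w^*)\Big]\frac{dw}w$$
over $n\in\mathbb N$ and step functions $X$ equal to $1$ for large $w$. Extending $X$ by $0$ on $(0,1/n)$ makes it admissible, and the formula becomes
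$$D(\rho\|\sigma)=\sup_X\{\rho(J(X))-\sigma(A(X))\}.\tag{7}$$

For a nonzero real $u\in L^2((0,\infty)^2)$ and $v>0$, set
$$N(u)=\iint u(w,t)^2\,dw\,dt,\qquad\varphi_w(v)=\int_0^\infty\frac{u(w,t)}{v+t}\,dt,$$
$$\Phi_u(v)=\int_0^\infty\Big[(1-\varphi_w(v))^2-\frac w{1+w}\Big]\frac{dw}w .$$
We consider only those $u$ for which the last integrand has $L^1(dw/w)$ norm locally bounded in $v$.

**Lemma 5.** Suppose that $\lambda,b>0$ and $c\in\mathbb R$ satisfy
$$\Phi_u(v)+1+\log N(u)\le\lambda\log v+b\Big(\frac1v-1\Big)+c\qquad\text{for all }v>0.\tag{8}$$
Then for every admissible $X$,
$$J(X)\le\lambda\log Q+\lambda-b+c,\qquad\text{where }Q=\frac{b+A(X)}\lambda .\tag{9}$$
Consequently $D\le\lambda D_M+c$ for all pairs of normal states.

*Proof.* Replacing $u(w,t)$ by $u(Nw,t)$, with $N=N(u)$, makes the norm equal to $1$ and adds $\log N$ to $\Phi_u$. So we may assume $N(u)=1$.

Let $\mathcal M$ act on a Hilbert space and fix a unit vector $\psi$. Put $\psi_t=(Q+t)^{-1}\psi$ and $\xi_w=X_w\psi$. For almost every $w$,
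$$\psi=(1-\varphi_w(Q))\psi+\int u(w,t)\psi_t\,dt .$$
Pair this with $\xi_w$ and apply the arithmetic–geometric mean inequality to both terms:
$$2\operatorname{Re}\langle\psi,\xi_w\rangle-\|\xi_w\|^2\le\|(1-\varphi_w(Q))\psi\|^2+w\int u(w,t)^2dt+\frac1w\int|\langle\psi_t,\xi_w\rangle|^2dt .$$
The left side equals $1-\|(1-X_w)\psi\|^2$. On the right,
$$|\langle\psi_t,\xi_w\rangle|^2\le\langle\psi_t,X_wX_w^*\psi_t\rangle .$$
Subtracting $w/(1+w)$ and integrating against $dw/w$ gives
$$\langle\psi,J(X)\psi\rangle\le\langle\psi,\Phi_u(Q)\psi\rangle+1+\int_0^\infty\langle\psi_t,A(X)\psi_t\rangle\,dt .$$
Since $A(X)=\lambda Q-b$, the last integral equals $\lambda-b\langle\psi,Q^{-1}\psi\rangle$. When we insert (8), the terms containing $Q^{-1}$ cancel. This proves (9).

By (9) and (1),
$$\rho(J(X))-\sigma(A(X))\le\lambda\big[\rho(\log Q)-\sigma(Q)+1\big]+c\le\lambda D_M(\rho\|\sigma)+c .$$
Now apply (7). ∎

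## 3. Proof of Theorem 1

**Step 1: a Markov kernel.** Let $\vartheta=1/p$. For $q,r\in(0,1)$ write $s=-\log q$ and $\tau=-\log r$. The Hille–Hardy formula for the Laguerre polynomials $L_n$ [18, §5.1] reads
$$\kappa_0(q,r):=\sum_{n\ge0}\vartheta^nL_n(s)L_n(\tau)=\frac{e^{-\vartheta(s+\tau)/(1-\vartheta)}}{1-\vartheta}\sum_{k\ge0}\frac1{k!^2}\Big(\frac{\vartheta s\tau}{(1-\vartheta)^2}\Big)^k .$$
Thus $\kappa_0>0$. The functions $L_n(-\log q)$ are orthonormal in $L^2(0,1)$, and $L_0=1$. Hence both marginals of $\kappa_0$ equal $1$, and
$$\iint\kappa_0^2\,dq\,dr=\frac{p^2}{p^2-1}.$$
Integrating the second series term by term in $s$ gives
$$\int_0^1\kappa_0(q,r)\frac{dq}q=\frac1\vartheta\,e^{-\vartheta\tau/(1-\vartheta)}e^{\tau/(1-\vartheta)}=\frac pr .\tag{10}$$

Define $\kappa(q,r)=\kappa_0(q/\delta,r)$ for $q<\delta$, and $\kappa(q,r)=1$ for $q\ge\delta$. Both marginals of $\kappa$ equal $1$, and
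$$\iint\kappa^2\,dq\,dr=1+\frac\delta{p^2-1}=e^c .$$

**Step 2: a weighted estimate.** Let $y$ be a bounded real function on $(0,1)$, and put $Y(q)=\int_0^1\kappa(q,r)y(r)\,dr$. We claim that
$$\int_0^1\Big(\frac1q-1\Big)Y(q)^2dq\le\int_0^1\Big(\frac\lambda r-1\Big)y(r)^2dr .\tag{11}$$
By Jensen's inequality and (10), the range $q<\delta$ contributes at most $\int(p/r-\delta)y^2\,dr$.

For $q\ge\delta$, Cauchy–Schwarz gives $Y(q)^2=(\int y\,dr)^2\le\frac12\int y^2\,dr/r$. So this range contributes at most
$$\tfrac12\Big(\log\frac1\delta-1+\delta\Big)\int_0^1y^2\,\frac{dr}r .$$
Adding the two bounds and using $-\delta\le-1+(1-\delta)/r$ proves (11).

**Step 3: the scalar inequality.** Put
$$q=\frac w{1+w},\qquad r=\frac1{1+t},\qquad u(w,t)=\frac{\kappa(q,r)}{(1+w)(1+t)} .$$
Then $N(u)=e^c$. Fix $v>0$ and take
$$y(r)=1-\frac{1+t}{v+t}=\frac{(v-1)r}{1+(v-1)r}.$$
Changing variables gives $\varphi_w(v)=(1-q)(1-Y(q))$, so
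$$1-\varphi_w(v)=q+(1-q)Y(q).$$
Since $dw/w=dq/(q(1-q))$,
$$\Phi_u(v)=\int_0^1\Big[-1+2Y+\Big(\frac1q-1\Big)Y^2\Big]dq .$$
Direct integration gives
$$\int_0^1(2y-y^2)\,dr=1-\frac1v,\qquad\int_0^1y^2\,\frac{dr}r=\log v+\frac1v-1 .$$
Using $\int Y\,dq=\int y\,dr$ and (11), we obtain the required integrability and the bound
$$\Phi_u(v)+1\le\lambda\log v+(\lambda-1)\Big(\frac1v-1\Big).$$
This is (8) with $b=\lambda-1$. Lemma 5 now gives (4).

**Step 4: choice of parameters.** Let $x=D_M$. We may assume $0<x<\infty$. Taking $p=2$ and $\delta=x$ gives (3).

For (2), put $\varepsilon=\log(1+1/x)$. Then $g(x)=\varepsilon x+\log(1+x)$ and $x=1/(e^\varepsilon-1)$. It suffices to arrange $\lambda\le1+\varepsilon$ and $\delta/(p^2-1)\le x$.

- If $\varepsilon\le1$, take $p=1+\varepsilon$ and $\delta=1$. Then $\lambda=1+\varepsilon$ and $p^2-1\ge2\varepsilon\ge e^\varepsilon-1$.
- If $\varepsilon>1$, take $p=2$ and $\delta=e^{1-\varepsilon}$. Then $\lambda\le2+\log(1/\delta)=1+\varepsilon$ and $\delta/3\le e^{-\varepsilon}\le x$.

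**Step 5: the explicit measurement.** Let $\sigma=\sum_is_iP_i$ and $\rho=\sum_jr_jE_j$ be spectral decompositions of positive definite density matrices. The function
$$X_w=\sum_{i,j}\frac{wr_j}{s_i+wr_j}P_iE_j$$
is admissible. The identity
$$\int_0^\infty\Big[\frac1{1+w}-\frac1{(1+zw)^2}\Big]\frac{dw}w=\log z+1,$$
with $z=r_j/s_i$, gives $\operatorname{Tr}\rho J(X)=D(\rho\|\sigma)+1$. The substitution $t=wr_j$ gives
$$A(X)=\sum_{i,j,k}\int_0^\infty\frac{r_j^2\,dw}{(s_i+wr_j)(s_k+wr_j)}\,P_iE_jP_k=F .$$
Hence (9) yields
$$D(\rho\|\sigma)\le\lambda\operatorname{Tr}\rho\log Q+c,\qquad Q=1-\frac1\lambda+\frac F\lambda .$$
By continuity this also holds for singular $\rho$.

The operator $Q$ is a function of $F$, and $\operatorname{Tr}\sigma Q=1$. By the commutative case of (1), $\operatorname{Tr}\rho\log Q$ is at most the classical relative entropy obtained by measuring $F$. So (4) holds with that quantity in place of $D_M$, and Step 4 applies to it. If that quantity is $0$, let $\delta\to0$ in (4). ∎

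## 4. Test pairs and the proof of (6)

The following pairs are modelled on the Euler–Lagrange equation for (1) in [3, Lemma 3.2].

**Lemma 6.** Let $\mu$ be a probability measure on $(0,\infty)$ for which $\log v$ and $1/v$ are integrable, with means $\ell$ and $m$. In $L^2(\mu)$ put
$$\psi=1,\qquad\psi_t(v)=\frac1{v+t},\qquad S=\int_0^\infty|\psi_t\rangle\langle\psi_t|\,dt .$$
Then $\rho=|\psi\rangle\langle\psi|$ and $\sigma=S/m$ are states, and
$$D_M\le\ell+\log m,\qquad D-D_M\ge-\langle\psi,(\log S)\psi\rangle-\ell .$$

*Proof.* Clearly $\operatorname{Tr}S=m$. For positive invertible $R$ and any vector $\xi$,
$$\langle\psi,R^{-1}\psi\rangle\ge2\operatorname{Re}\langle\psi,\xi\rangle-\langle\xi,R\xi\rangle.\tag{12}$$
Let $Q$ be as in (1), and take $R=Q/m+t$ and $\xi=\psi_t$. This gives
$$\langle\psi,(Q/m+t)^{-1}\psi\rangle\ge\int\Big[\frac1{v+t}+\frac v{(v+t)^2}\Big]d\mu(v)-\frac1m\langle\psi_t,Q\psi_t\rangle .$$
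Subtracting $1/(1+t)$ and integrating over $t$ yields
$$-\rho(\log Q)+\log m\ge-\ell+1-\sigma(Q).$$
The first claim follows from (1). The second follows because $D=-\langle\psi,(\log S)\psi\rangle+\log m$. ∎

Write $h_2$ for the binary entropy.

**Lemma 7.** Let $\rho$ be a pure qubit state. Suppose the Bloch vector of a qubit state $\tau$ has component $\beta$ in some direction orthogonal to the Bloch vector of $\rho$. Then $D(\rho\|\tau)\ge h_2(\beta^2/4)$.

*Proof.* Assume $\beta\ne0$, and let $\phi$ be the angle between the Bloch vectors. Then $\sin^2\phi\ge\beta^2$. In the eigenbasis of $\tau$, the diagonal of $\rho$ is $(a,1-a)$ with $a(1-a)=\frac14\sin^2\phi$. Hence $\min(a,1-a)\ge\beta^2/4$. Finally, $D(\rho\|\tau)=-\operatorname{Tr}\rho\log\tau\ge h_2(a)$ by Gibbs' inequality. ∎

*Proof of (6).* The upper bound follows from (3).

For the lower bound, take $\mu=\frac12(\delta_{e^a}+\delta_{e^{-a}})$ with $\log\cosh a=x$. Lemma 6 gives a qubit pair with $D_M\le x$. Let $Z$ be multiplication by $\pm1$ at $e^{\pm a}$. Then $\rho(Z)=0$ and $\sigma(Z)=-\tanh a$. By Lemma 7,
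$$G(x)\ge h_2\Big(\frac{1-e^{-2x}}4\Big)-x=\tfrac12x\log\frac1x+O(x).\qquad∎$$

## 5. Proof of (5)

Put $\omega=2\log2\pi-2$, so that (5) reads $G(x)=\log x+1-\omega+o(1)$. One special function will give both the upper and the lower bound.

### 5.1 The extremal profile

Let
$$(\mathcal Ch)(v)=\int_0^\infty\frac{h(t)}{v+t}\,dt$$
be the Carleman operator on $L^2(0,\infty)$. We use the Mellin transform $\tilde h(s)=\int_0^\infty h(v)v^{s-1}dv$, for which
$$\|h\|^2=\frac1{2\pi}\int_{\mathbb R}|\tilde h(\tfrac12+iy)|^2dy .$$
On the line $\operatorname{Re}s=\frac12$, the operator $\mathcal C$ acts as multiplication by $\pi/\sin\pi s$. In particular $\|\mathcal C\|=\pi$.

**Lemma 8.** There is a real $u_*\in L^2(0,\infty)$ of norm $1$ such that $f=1-\mathcal Cu_*$ has the following properties.

(i) As $v\to0$, $f(v)=O(v^a)$ for every $a<\frac12$. As $v\to\infty$, $1-f(v)=O(v^{-1/2})$.

(ii) We have
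$$\int_0^\infty(f-1_{v>1})\frac{dv}v=-\omega,\qquad\int_0^\infty f(1-f)\frac{dv}v=1 .$$

(iii) $\mathcal C(v^{\gamma-1}f)\to u_*$ in $L^2$ as $\gamma\downarrow0$.

*Proof.* For $|\operatorname{Re}s|<1$ define the following variant of the double sine function:
$$U(s)=\exp\int_0^s\big(2\log2\pi-2\pi z\cot\pi z\big)\,dz .$$
Then $U(0)=1$, $U'(0)=\omega$, $U(s)U(-s)=1$ and $U(\bar s)=\overline{U(s)}$. Moreover,
$$U(s)=\frac{\pi^2}{\sin^2\pi s}\,U(s-1)\qquad(0<\operatorname{Re}s<1).\tag{13}$$
Indeed, both sides have the same logarithmic derivative, and they agree at $s=\frac12$ because $\int_0^{\pi/2}\phi\cot\phi\,d\phi=\frac\pi2\log2$.

We have $|U(iy)|=1$, and $\operatorname{Re}(z\cot\pi z)=|\operatorname{Im}z|+O(1)$ for $|\operatorname{Re}z|\le\frac34$. Integrating horizontally gives, uniformly for $|a|\le\frac34$,
$$|U(a+iy)|=O(e^{-2\pi a|y|}).\tag{14}$$

Let $u_*$ have Mellin transform $U$ on $\operatorname{Re}s=\frac12$. It is real. On this line, (13) gives
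$$|U(s)|^2=\frac{U(s)}{U(s-1)}=\frac{\pi^2}{\cosh^2\pi y},$$
so $\|u_*\|=1$.

Put $V(s)=\pi U(s)/\sin\pi s$. It has a simple pole of residue $1$ at $0$. Away from that pole it is $O(e^{-\pi(1+2a)|y|})$, by (14). Mellin inversion and a shift of contour give
$$1-f(v)=\frac1{2\pi i}\int_{\operatorname{Re}s=a}V(s)v^{-s}ds\qquad(0<a\le\tfrac12),$$
$$f(v)=-\frac1{2\pi i}\int_{\operatorname{Re}s=-a}V(s)v^{-s}ds\qquad(0<a<\tfrac12).$$
These formulas prove (i). They also show that $\tilde f=-V$ on $-\frac12<\operatorname{Re}s<0$.

The Mellin transform of $f-1_{v>1}$ is therefore $1/s-V(s)$, which tends to $-\omega$ as $s\to0$. Parseval's formula gives
$$\int_0^\infty f(1-f)\frac{dv}v=-\frac1{2\pi i}\int_{\operatorname{Re}s=1/4}V(s)V(-s)\,ds=\frac1{2\pi i}\int_{\operatorname{Re}s=1/4}\frac{\pi^2\,ds}{\sin^2\pi s}=1 .$$
This proves (ii).

For $0<\gamma<\frac14$, property (i) shows that $v^{\gamma-1}f\in L^2$. On $\operatorname{Re}s=\frac12$, the Mellin transform of $\mathcal C(v^{\gamma-1}f)$ is
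$$-\frac\pi{\sin\pi s}\,V(s-1+\gamma).$$
By (14) this is $O(e^{-\pi|y|})$ uniformly in $\gamma$. By (13) it converges pointwise to $U(s)$. Dominated convergence proves (iii). ∎

### 5.2 Upper bound

By (ii),
$$\int_0^Tf^2\,\frac{dv}v=\log T-\omega-1+o(1)\qquad(T\to\infty).$$
So for each $\eta>0$ there is $B>0$ such that
$$\int_0^Tf^2\,\frac{dv}v\le\log T-\omega-1+\eta+\frac BT\qquad\text{for all }T>0 .$$

Let $\varepsilon>0$ and $\lambda=1+\varepsilon$, and take
$$u(w,t)=u_*(w^{1/\lambda}t/\varepsilon)\,1_{w<1}.$$
Then $N(u)=\lambda$. For $w<1$ we have $1-\varphi_w(v)=f(w^{1/\lambda}v/\varepsilon)$, and for $w>1$ we have $\varphi_w=0$. The required integrability follows from (i). Since $\int_0^\infty(1_{w>1}-\frac w{1+w})\frac{dw}w=0$,
$$\Phi_u(v)=\lambda\int_0^{v/\varepsilon}f(z)^2\,\frac{dz}z .$$
Thus (8) holds with
$$b=\lambda B\varepsilon,\qquad c=\lambda\Big(\log\frac1\varepsilon-\omega-1+\eta\Big)+b+1+\log\lambda .$$
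Since $\eta$ was arbitrary, Lemma 5 gives
$$D\le(1+\varepsilon)D_M+\log\frac1\varepsilon-\omega+o(1)\qquad(\varepsilon\downarrow0),\tag{15}$$
where the error term does not depend on the states. Taking $\varepsilon=1/x$ proves the upper bound in (5).

### 5.3 Lower bound

Let $\varepsilon=1/x$, and apply Lemma 6 to $d\mu=\varepsilon v^{-1-\varepsilon}dv$ on $[1,\infty)$. Here $\ell=x$ and $m<1$, so $D_M\le x$. We must bound from below
$$-\langle\psi,(\log S)\psi\rangle=\int_0^\infty\Big[\langle\psi,(S+w)^{-1}\psi\rangle-\frac1{1+w}\Big]dw .$$

Fix $T>1$ and $0<\gamma<\frac14$, and put
$$h(v)=f(v)\min(1,v)^\gamma\,1_{v\ge1/T},$$
$$\alpha_\varepsilon=\int_0^\infty(2h-h^2-1_{v>1})\,v^{-\varepsilon}\frac{dv}v,\qquad\beta_\varepsilon=\|\mathcal C(v^{-1-\varepsilon}h)\|^2 .$$
Both $\alpha_\varepsilon$ and $\beta_\varepsilon$ are continuous at $\varepsilon=0$. Let $w_0=\varepsilon T^{-1-\varepsilon}$.

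For $w\le w_0$, write $w=\varepsilon z^{-1-\varepsilon}$ with $z\ge T$. Apply (12) with $R=S+w$ and $\xi(v)=h(v/z)/w$. Since $h(v/z)=0$ for $v<1$, the integrals extend to $(0,\infty)$, and scaling gives
$$2w\langle\psi,\xi\rangle-w^2\|\xi\|^2=z^{-\varepsilon}(1+\varepsilon\alpha_\varepsilon),\qquad w\langle\xi,S\xi\rangle=\varepsilon z^{-\varepsilon}\beta_\varepsilon .$$
Because $|dw/w|=(1+\varepsilon)\,dz/z$, it follows that
$$\int_0^{w_0}\langle\psi,(S+w)^{-1}\psi\rangle\,dw\ge\frac{1+\varepsilon}\varepsilon\,T^{-\varepsilon}\big[1+\varepsilon(\alpha_\varepsilon-\beta_\varepsilon)\big].$$

For $w>w_0$, note that
$$\langle\psi,S\psi\rangle=\|\mathcal C(\varepsilon v^{-1-\varepsilon}1_{v>1})\|^2\le\pi^2\varepsilon^2 .$$
Jensen's inequality then gives $\langle\psi,(S+w)^{-1}\psi\rangle\ge(w+\pi^2\varepsilon^2)^{-1}$.

Combining the two ranges,
$$\begin{aligned}-\langle\psi,(\log S)\psi\rangle&\ge\frac{1+\varepsilon}\varepsilon\,T^{-\varepsilon}\big[1+\varepsilon(\alpha_\varepsilon-\beta_\varepsilon)\big]-\log(w_0+\pi^2\varepsilon^2)\\&=x+\log x+1+\alpha_0-\beta_0+o(1).\end{aligned}$$
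By Lemma 6, this pair satisfies
$$D-D_M\ge\log x+1+\alpha_0-\beta_0+o(1).$$

To pass to matrices, choose finite-rank projections $P_n\uparrow1$ and apply to both states the channel
$$Y\mapsto P_nYP_n\oplus\operatorname{Tr}[(1-P_n)Y].$$
This does not increase $D_M$. The relative entropies converge to $D$, by data processing and lower semicontinuity. Hence
$$\liminf_{x\to\infty}\,(G(x)-\log x)\ge1+\alpha_0-\beta_0 .$$

Now let $T\to\infty$ and then $\gamma\to0$. By (i), (ii) and dominated convergence, $\alpha_0\to1-\omega$. As $T\to\infty$, the function $h/v$ converges in $L^2$ to
$$v^{\gamma-1}f-(v^\gamma-1)v^{-1}f\,1_{v>1}.$$
The second term tends to $0$ in $L^2$ as $\gamma\to0$. So (iii) gives $\beta_0\to\|u_*\|^2=1$. The lower limit is therefore at least $1-\omega$, which completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Sutter, Berta and Tomamichel [12, Theorem 4.1] proved that
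$$D_M(\rho\|\mathcal R_{\sigma,\mathcal N}\mathcal N\rho)\le\Delta .$$
The right sides of (2) and (3) are increasing in $D_M$, so (a) follows.

Now take $\mathcal N=\operatorname{Tr}_C$ and $\sigma=(1_A/\dim A)\otimes\rho_{BC}$. Then $\Delta=I(A:C|B)$. The recovery map acts only on $B$, and it extends from the support of $\rho_B$ to a channel. This gives both upper bounds in (b).

For the lower bound, let $A,B,C$ be qubits, with Pauli matrices $X,Y,Z$. Fix $0<\eta<1$ and put
$$\rho_0=|0\rangle\langle0|_A\otimes\tfrac14(1+\eta Z_BZ_C),\qquad W=e^{i\theta X_AX_B},\qquad\rho=W\rho_0W^* .$$
Then $\rho_{BC}=\frac14(1+\eta\cos2\theta\,Z_BZ_C)$, while $I(AB:C)$ does not depend on $\theta$. Hence, as $\theta\to0$,
$$I:=I(A:C|B)_\rho=h_2\Big(\frac{1+\eta\cos2\theta}2\Big)-h_2\Big(\frac{1+\eta}2\Big)\sim2\theta^2\eta\operatorname{artanh}\eta .$$

Let $\tau=\mathcal R_{B\to BC}(\rho_{AB})$ for an optimal channel, and put $\tau_0=W^*\tau W$. By the upper bound, $D(\rho_0\|\tau_0)=D(\rho\|\tau)\to0$. Pinsker's inequality then gives $\tau_0(Z_BZ_C)\to\eta$.

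The state $\rho_{AB}$ is a linear combination of $1$, $Z_A$ and $Y_AX_B$, so $\operatorname{Tr}_A(X_A\rho_{AB})=0$. Since the channel acts only on $B$, the observable $P=X_AY_BZ_C$ satisfies $\tau(P)=0$. Also
$$W^*PW=\cos2\theta\,P+\sin2\theta\,Z_BZ_C .$$
Therefore
$$\tau_0(P)=-\tan2\theta\;\tau_0(Z_BZ_C)\sim-2\theta\eta .$$

The anticommuting Hermitian unitaries $Z_A$ and $P$ generate a copy of the $2\times2$ matrix algebra. The restriction of $\rho_0$ to it is pure, because $\rho_0(Z_A)=1$. Data processing and Lemma 7 give
$$D(\rho\|\tau)\ge h_2\big(\tfrac14\tau_0(P)^2\big)\sim\frac\eta{2\operatorname{artanh}\eta}\,I\log\frac1I .$$
As $\theta$ varies near $0$, $I$ takes all sufficiently small positive values. Letting $\eta\to0$ shows that
$$\liminf_{x\to0}\frac{\Omega(x)}{x\log(1/x)}\ge\frac12 .\qquad∎$$

## 7. Proof of Theorem 4

Carlen and Lieb [3, Lemma 3.7] proved that
$$\sup_\rho\{\operatorname{Tr}\rho H-D_M(\rho\|\sigma)\}=\inf\{\lambda_{\max}(H-\log Q):Q>0,\ \operatorname{Tr}\sigma Q\le1\}.$$
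The right side equals $\log\Gamma(H,\sigma)$. To see this, use $K=\log Q+\lambda_{\max}(H-\log Q)$ in one direction and $Q=e^K/\operatorname{Tr}\sigma e^K$ in the other.

Let $c_p$ be the supremum of $D-pD_M$ over pairs of density matrices with $D_M<\infty$. By the Gibbs variational principle,
$$p\log\Gamma(H,\sigma)\le c_p+\sup_\rho\{p\operatorname{Tr}\rho H-D(\rho\|\sigma)\}=c_p+\log\operatorname{Tr}e^{pH+\log\sigma}.$$
So $\log C_p\le c_p$.

Conversely, the choice $pH=\log\rho-\log\sigma$ gives $D-pD_M\le\log C_p$ for positive definite pairs. For general pairs, mix both states with the maximally mixed state, and use the joint convexity of $D_M$ and the lower semicontinuity of $D$. Thus $\log C_p=c_p$.

Taking $\delta=1$ in (4) gives $C_p\le p^2/(p^2-1)$. With $\varepsilon=p-1$, the definition of $G$ and (15) give
$$G(1/\varepsilon)-1\le c_p\le\log\frac1\varepsilon-\omega+o(1).$$
By (5), the two sides agree up to $o(1)$. Finally, $e^{-\omega}=e^2/(4\pi^2)$. ∎

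## 8. Remarks

Carlen and Lieb study the chain $D_M\le D\le D_{BS}$, where $D_{BS}$ is the Belavkin–Staszewski relative entropy. Theorem 1 has no analogue for the second inequality. Take the pure state $\psi=(\sqrt{1-\varepsilon},\sqrt\varepsilon)$ and $\sigma=\operatorname{diag}(1-\varepsilon^2,\varepsilon^2)$. As $\varepsilon\to0$, we have $D\to0$, while $D_{BS}=\log\langle\psi,\sigma^{-1}\psi\rangle\to\infty$.

We have not determined $G(x)$ at intermediate values of $x$, nor whether the logarithmic term in the bound on $\Omega(x)$ is necessary as $x\to\infty$.
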